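\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, latexsym, amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}

\newcommand{\Aff}{\widetilde{\mathcal S}}

\begin{document}
\pagestyle{plain}

\title{Order Dimension and Boolean Intervals in Bruhat Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
N.~Reading and D.~J.~Waugh placed the order dimension of Bruhat order on the affine symmetric group between a quadratic and a cubic in $n$. We prove that it is exactly $n\lfloor n^2/4\rfloor$, by overlaying the corner sum functions of affine biGrassmannian permutations. We also classify the Coxeter groups whose Bruhat order has finite dimension: every irreducible component must be finite or affine. These are also the groups whose Boolean intervals have bounded rank. For the symmetric group we bound this rank by $\frac12 n\log_2 n$, which is sharp when $n$ is a power of two.
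\end{abstract}

\tableofcontents

\section{Introduction}

The {\bf order dimension} $\dim(\mathcal P)$ of a countable poset $\mathcal P$ is the least $d$ for which there are maps $f_1,\ldots,f_d:\mathcal P\to\mathbb R$ so that
\begin{equation}
\label{eqn:dimdef}
x\leq y \quad\text{if and only if}\quad f_t(x)\leq f_t(y) \text{ for all } t.
\end{equation}
If there is no such $d$, then $\dim(\mathcal P)=\infty$. This invariant goes back to B.~Dushnik and E.~W.~Miller \cite{DM}; see \cite{Trotter}.

Let $(W,S)$ be a Coxeter system with $S$ finite. We always order $W$ by {\bf Bruhat order}. A.~Lascoux and M.-P.~Sch\"utzenberger showed that the order on the symmetric group $\mathcal S_n$ is governed by its \emph{biGrassmannian} elements, and that it completes to the lattice of alternating sign matrices (ASMs) \cite{LS}. Building on this, N.~Reading proved that $\dim(\mathcal S_n)=\lfloor n^2/4\rfloor$. He also found the dimension in types $B$, $H$ and $I$ \cite{Reading}.

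N.~Reading and D.~J.~Waugh took up the infinite groups \cite{RW}. For the affine symmetric group $\Aff_n$, of type $\widetilde A_{n-1}$, they gave a quadratic lower bound and a cubic upper bound. They also showed that the dimension is infinite for a large class of Coxeter groups. This left two problems: to compute $\dim(\Aff_n)$, and to decide which $W$ have finite dimension. To our knowledge, both have remained open. We solve them here.

Write $[n]:=\{1,\ldots,n\}$. For $\emptyset\neq D\subseteq[n]$, let $\Aff_n^D$ be the {\bf parabolic quotient} consisting of the affine permutations whose descents all lie in $D+n\mathbb Z$.

\begin{theorem}
\label{theorem:affine}
Let $n\geq 2$. Then $\dim(\Aff_n^D)=|D|\lfloor n^2/4\rfloor$. In particular,
\[\dim(\Aff_n)=n\lfloor n^2/4\rfloor.\]
\end{theorem}

The new part is the lower bound. The cubic upper bound is due to Reading and Waugh; we include a short proof.

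Our method comes from A.~Weigandt's work on prism tableaux \cite{Weigandt}. There, an ASM is treated as an overlay of Grassmannian or biGrassmannian permutations. Its corner sum function is the entrywise extremum of theirs, and each box of its \emph{essential set} accounts for one biGrassmannian. We build a periodic overlay with $|D|\lfloor n^2/4\rfloor$ layers, in which each layer is the only one to reach the top at some box. The overlay need not be a permutation, and this freedom is what allows so many layers. A family of this kind bounds the dimension from below (Proposition~\ref{prop:overlay}).

A Bruhat interval is {\bf Boolean} of {\bf rank} $m$ if it is isomorphic to the lattice of subsets of $[m]$.

\begin{theorem}
\label{theorem:classify}
The following are equivalent.
\begin{enumerate}
\item $\dim(W)<\infty$.
\item The ranks of the Boolean intervals of $W$ are bounded.
\item Every irreducible component of $W$ is finite or affine.
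\end{enumerate}
\end{theorem}

Every finite poset embeds in a Boolean lattice. So when (3) fails, every finite poset is an induced subposet of $W$.

For affine groups we give explicit coordinates in Section~\ref{section:weyl}. The closest earlier results are the double quotient coordinates of J.~R.~Stembridge \cite{Stembridge} and F.~Schremmer's description of affine Bruhat order by the quantum Bruhat graph \cite{Schremmer}. The remaining groups are treated in Section~\ref{section:indefinite}. Our argument there extends the infinite dimensional examples of \cite{RW}, and uses the \emph{numbers game} of S.~Mozes and K.~Eriksson \cite{Mozes,Eriksson}.

It is natural to ask for the best bound in (2). J.~Ellenberg, N.~Libedinsky, D.~Plaza, J.~Simental and G.~Williamson found a Boolean interval of rank $\frac12n\log_2n$ in $\mathcal S_n$ whenever $n$ is a power of two \cite{ELPSW}. Counting elements shows that this is optimal up to a factor of two. A separate, short argument removes that factor.

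\begin{theorem}
\label{theorem:cube}
Every Boolean interval in $\mathcal S_n$ has rank at most $\frac12n\log_2n$. The largest rank equals $\frac12n\log_2n$ when $n$ is a power of two, and is $\frac12n\log_2n-O(n)$ in general.
\end{theorem}

We do not determine the exact dimension in the other affine types, or in the finite types $D$, $E$ and $F$.

\section{Preliminaries on posets and Bruhat order}

\subsection{Standard examples}

Finite posets have finite dimension, and $\dim(\mathcal P\times\mathcal Q)\leq\dim(\mathcal P)+\dim(\mathcal Q)$. The following lower bound is classical \cite{DM}.

\begin{lemma}
\label{lemma:standard}
Suppose $a_1,\ldots,a_m,b_1,\ldots,b_m\in\mathcal P$ satisfy $a_k\leq b_l$ if and only if $k\neq l$. Then $\dim(\mathcal P)\geq m$.
\end{lemma}
\begin{proof}
For each $k$, some map $f$ in (\ref{eqn:dimdef}) has $f(a_k)>f(b_k)$. If one $f$ served for both $k$ and $l\neq k$, then
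\[f(a_k)>f(b_k)\geq f(a_l)>f(b_l)\geq f(a_k),\]
which is absurd.
\end{proof}

Apply this to the singletons of $[m]$ and their complements. We see that a Boolean interval of rank $m$ forces $\dim(W)\geq m$.

\subsection{The lifting property}

Our references for Coxeter groups are \cite{BB,Humphreys}. Let $s\in S$, and suppose $xs>x$ and $ys>y$. The {\bf lifting property} \cite[Proposition~2.2.7]{BB} gives
\begin{equation}
\label{eqn:lifting}
x\leq y\iff x\leq ys\iff xs\leq ys.
\end{equation}
The same holds for multiplication on the left.

\begin{lemma}
\label{lemma:double}
Let $I=[v,w]$ be a Bruhat interval.
\begin{enumerate}
\item If $us>u$ for all $u\in I$, then $I\cup Is$ is an interval isomorphic to $I\times\{0<1\}$.
\item If $\ell(ux)=\ell(u)+\ell(x)$ for all $u\in I$, then $Ix$ is an interval isomorphic to $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (1) By (\ref{eqn:lifting}), $I\cup Is\subseteq[v,ws]$. Conversely, take $u\in[v,ws]$ and let $u'$ be the smaller of $u$ and $us$. Then $v\leq u's$ and $u'\leq ws$, so $u'\in I$ by (\ref{eqn:lifting}). Thus $I\cup Is=[v,ws]$.

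For $u,u'\in I$, the relations $u\leq u'$, $u\leq u's$ and $us\leq u's$ are equivalent. The relation $us\leq u'$ never holds. It would place $us$ in $I$, although $s$ is a descent of $us$.

\noindent (2) In the situation of (1), $Is=[vs,ws]\cong I$. Apply this to the letters of a reduced word for $x$, one at a time.
\end{proof}

Write $y*s=\max\{y,ys\}$ and $s*y=\max\{y,sy\}$. Given $a,b\in W$, fix reduced words $a=s_1\cdots s_p$ and $b=t_1\cdots t_q$. The {\bf Demazure product} $a*y*b$ is obtained from $y$ by applying $s_p*,\ldots,s_1*$ and then $*t_1,\ldots,*t_q$.

\begin{lemma}
\label{lemma:cancel}
The map $y\mapsto a*y*b$ is order preserving. If $\ell(axb)=\ell(a)+\ell(x)+\ell(b)$, then $a*x*b=axb$, and $axb\leq a*y*b$ implies $x\leq y$.
\end{lemma}
\begin{proof}
By induction and symmetry, it is enough to treat the map $y\mapsto y*s$. Write $y^-=\min\{y,ys\}$, so that $y*s=y^-s$. If $x\leq y$, then $x^-\leq y^-s$, and (\ref{eqn:lifting}) gives $x*s\leq y*s$. If $x<xs\leq y^-s$, then (\ref{eqn:lifting}) gives $x\leq y^-\leq y$.
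\end{proof}

\section{The affine symmetric group}

\subsection{Corner sums}

Fix $n\geq2$. The group $\Aff_n$ consists of the bijections $w:\mathbb Z\to\mathbb Z$ with $w(i+n)=w(i)+n$ and $\sum_{i=1}^n(w(i)-i)=0$. A {\bf descent} of $w$ is an integer $i$ with $w(i)>w(i+1)$. The {\bf corner sum function} of $w$ is
\[r_w(i,j):=|\{a\leq i: w(a)>j\}|.\]
It satisfies $r_w(i+n,j+n)=r_w(i,j)$. By \cite[Theorem~8.3.7]{BB},
\begin{equation}
\label{eqn:bruhat}
v\leq w\quad\text{if and only if}\quad r_v(i,j)\leq r_w(i,j)\text{ for all } i,j\in\mathbb Z.
\end{equation}
We use northeast corners, where \cite{Weigandt} uses northwest corners, so that $w\mapsto r_w$ preserves order. Write $z_+=\max\{z,0\}$.

\begin{lemma}
\label{lemma:interpolate}
Let $r=r_w$, and suppose $x_0\leq x\leq x_1$ and $y_0\leq y\leq y_1$. Then
\begin{align*}
\max\{r(x_0,y),\,r(x_1,y)-(x_1-x)\}&\leq r(x,y)\leq\min\{r(x_1,y),\,r(x_0,y)+(x-x_0)\},\\
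\max\{r(x,y_1),\,r(x,y_0)-(y-y_0)\}&\leq r(x,y)\leq\min\{r(x,y_0),\,r(x,y_1)+(y_1-y)\}.
\end{align*}
In the first line, the lower bound is attained if $w$ increases on $(x_0,x_1]$, and the upper bound is attained if it decreases there. The same holds in the second line, for $w^{-1}$ on $(y_0,y_1]$.
\end{lemma}
\begin{proof}
The set $\{a\in(x_0,x_1]:w(a)>y\}$ has $r(x_1,y)-r(x_0,y)$ elements. Exactly $r(x,y)-r(x_0,y)$ of them are at most $x$. This count is smallest when the set is a final segment, as it is for increasing $w$. It is largest when the set is an initial segment, as it is for decreasing $w$. For the second line, argue in the same way with $\{b\in(y_0,y_1]:w^{-1}(b)\leq x\}$.
\end{proof}

\subsection{Types and biGrassmannians}

The {\bf type} of $w$ at the box $(i,j)$ is the weakly decreasing rearrangement $\nu=(\nu_1,\ldots,\nu_n)$ of the integers
\[\left\lceil\frac{w(a)-j}{n}\right\rceil\qquad(i-n<a\leq i).\]
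Counting one residue class of positions at a time gives
\begin{equation}
\label{eqn:type}
r_w(i,j+kn)=\sum_{t=1}^n(\nu_t-k)_+\qquad\text{for all }k\in\mathbb Z.
\end{equation}
The values $w(a)$ with $i-n<a\leq i$ represent every residue class, and they have the same sum as their positions. It follows that $\sum_t\nu_t=i-j$. In particular, $r_w(i,j)\geq(i-j)_+$.

Call the translates of $(i-n,i]$ by $n\mathbb Z$ the {\bf position blocks}, and the translates of $(j,j+n]$ the {\bf value blocks}.

\begin{lemma}
\label{lemma:extremes}
Let $\nu\in\mathbb Z^n$ be weakly decreasing with sum $i-j$. There are $a,b\in\Aff_n$ of type $\nu$ at $(i,j)$ so that
\begin{enumerate}
\item $a$ increases on each position block and $a^{-1}$ increases on each value block, and
\item $b$ decreases on each position block and $b^{-1}$ decreases on each value block.
\end{enumerate}
\end{lemma}
\begin{proof}
Setting $w(i-n+t)=j+t+n(\nu_t-1)$ for $t\in[n]$ defines an element of type $\nu$. The type does not change if we periodically permute positions within their blocks, or values within their blocks. These permutations form two finite parabolic subgroups. Take $a$ shortest and $b$ longest in the resulting double coset.
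\end{proof}

We call $a$ the {\bf biGrassmannian} of type $\nu$ at $(i,j)$. Its descents lie in $i+n\mathbb Z$. Apply the two lines of Lemma~\ref{lemma:interpolate} in turn. For every $(x,y)$, we obtain $\alpha,\beta\in\mathbb Z$ so that
\begin{equation}
\label{eqn:cone}
r_a(x,y)=r_a(x+\alpha,y-\beta)-\alpha_+-\beta_+\quad\text{and}\quad(x+\alpha,y-\beta)\in(i,j)+n\mathbb Z^2.
\end{equation}

Next we show that a single rank condition defines a lower interval.

\begin{lemma}
\label{lemma:onecondition}
If $h\geq(i-j)_+$, there is $b\in\Aff_n$ so that $w\leq b$ if and only if $r_w(i,j)\leq h$.
\end{lemma}
\begin{proof}
Take $b$ from Lemma~\ref{lemma:extremes}, with $\nu=(h,0,\ldots,0,i-j-h)$. Then $r_b(i,j)=h$, which gives one direction.

Suppose $r_w(i,j)\leq h$, and let $\mu$ be the type of $w$ at $(i,j)$. Then $\sum_t(\mu_t)_+\leq h$ and $\sum_t(-\mu_t)_+\leq h-(i-j)$. For $k\geq0$,
\[\sum_t(\mu_t-k)_+\leq(h-k)_+=\sum_t(\nu_t-k)_+.\]
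For $k\leq0$,
\[\sum_t(k-\mu_t)_+\leq(h-(i-j)+k)_+=\sum_t(k-\nu_t)_+.\]
Since $\mu$ and $\nu$ have the same sum, the second inequality also gives $\sum_t(\mu_t-k)_+\leq\sum_t(\nu_t-k)_+$. By (\ref{eqn:type}) and periodicity, $r_w\leq r_b$ on $(i,j)+n\mathbb Z^2$.

The upper bounds in Lemma~\ref{lemma:interpolate} are attained by $b$ on each block. So $r_w\leq r_b$ on all of the rows $i+n\mathbb Z$, and then everywhere.
\end{proof}

\subsection{Overlays}

The {\bf overlay} of $a_1,\ldots,a_m\in\Aff_n$ is the entrywise maximum of their corner sum functions. It is a periodic analogue of the join in the lattice of ASMs. Say the overlay is {\bf irredundant} if there are boxes $(i_k,j_k)$ so that
\[r_{a_k}(i_k,j_k)>r_{a_l}(i_k,j_k)\quad\text{whenever }l\neq k.\]

\begin{proposition}
\label{prop:overlay}
If $a_1,\ldots,a_m\in\Aff_n^D$ have an irredundant overlay, then $\dim(\Aff_n^D)\geq m$.
\end{proposition}
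\begin{proof}
We may assume $m\geq2$. Let $h_k=\max_{l\neq k}r_{a_l}(i_k,j_k)$. Lemma~\ref{lemma:onecondition}, applied to $(i_k,j_k)$ and $h_k$, gives $b_k$ so that $a_l\leq b_k$ if and only if $l\neq k$.

The projection $\Aff_n\to\Aff_n^D$ to minimal coset representatives is order preserving \cite[Proposition~2.5.1]{BB}. It fixes each $a_l$ and weakly lowers each $b_k$. So the projections of the $b_k$'s satisfy the same relations. Now apply Lemma~\ref{lemma:standard}.
\end{proof}

We build our overlay from staircases of different slopes. For $0\leq p\leq n$, define
\[L_p(d)=\lfloor pd/n\rfloor+2p(n-p)\qquad(d\in\mathbb Z).\]
Each $L_p$ has increments in $\{0,1\}$, and $L_p(d+n)=L_p(d)+p$. Notice that $L_0(d)=0$ and $L_n(d)=d$. For $0<p<n$, define the {\bf window}
\[I_p=\{2n(2p-n)+t:0\leq t<n\}.\]
Say $d$ is a {\bf corner} of $L_p$ if $L_p(d-1)<L_p(d)=L_p(d+1)$.

\begin{lemma}
\label{lemma:stairs}
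Let $0<p<n$.
\begin{enumerate}
\item If $d\in I_p$ and $q\neq p$, then $L_q(d)<L_p(d)$.
\item $I_p$ contains exactly $\min\{p,n-p\}$ corners of $L_p$.
\item If $d$ is a corner of $L_p$ and $(\alpha,\beta)\neq(0,0)$, then
\[L_p(d+\alpha+\beta)-\alpha_+-\beta_+<L_p(d).\]
\end{enumerate}
\end{lemma}
\begin{proof}
\noindent (1) For $d=2n(2p-n)+t$, we compute
\[L_q(d)=2p^2-2(p-q)^2+\lfloor qt/n\rfloor.\]
Since $0\leq t<n$, this gives $L_p(d)-L_q(d)\geq2(p-q)^2-|p-q|>0$.

\noindent (2) In each period, $p$ increments are $1$ and $n-p$ are $0$. If $p\leq n/2$, no two consecutive increments are $1$, so every $1$ is followed by a $0$. If $p\geq n/2$, no two consecutive increments are $0$, so every $0$ is preceded by a $1$.

\noindent (3) If $\alpha+\beta>0$, then $L_p(d+\alpha+\beta)-L_p(d)\leq\alpha+\beta-1$. If $\alpha+\beta<0$, then $L_p(d+\alpha+\beta)<L_p(d)$. If $\alpha+\beta=0$, then $\alpha_++\beta_+>0$.
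\end{proof}

Let
\[\Lambda=\{(p,i,d):0<p<n,\ i\in D,\ d\in I_p\text{ is a corner of }L_p\}.\]
By Lemma~\ref{lemma:stairs}(2),
\[|\Lambda|=|D|\sum_{p=1}^{n-1}\min\{p,n-p\}=|D|\lfloor n^2/4\rfloor.\]
Fix $(p,i,d)\in\Lambda$, and consider the function
\[g(k)=\max_{q\in\{0,p,n\}}L_q(d-kn)=\max\{0,\ L_p(d)-pk,\ d-nk\}.\]
It is convex and integer valued. It equals $0$ for $k\gg0$ and $d-nk$ for $k\ll0$. Let $\nu$ contain the part $k$ with multiplicity $g(k-1)-2g(k)+g(k+1)$. Then $\nu$ has $n$ parts and $g(k)=\sum_t(\nu_t-k)_+$. Taking $k\ll0$ shows that $\nu$ has sum $d$.

Define $a_{p,i,d}\in\Aff_n^D$ to be the biGrassmannian of type $\nu$ at $(i,i-d)$. By (\ref{eqn:type}) and periodicity,
\begin{equation}
\label{eqn:grid}
r_{a_{p,i,d}}(x,y)=\max_{q\in\{0,p,n\}}L_q(x-y)\quad\text{for all }(x,y)\in(i,i-d)+n\mathbb Z^2.
\end{equation}

\begin{proposition}
\label{prop:irredundant}
The overlay of $\{a_{p,i,d}:(p,i,d)\in\Lambda\}$ is irredundant.
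\end{proposition}
\begin{proof}
Assign the box $(i',i'-d')$ to $(p',i',d')\in\Lambda$. By (\ref{eqn:grid}) and Lemma~\ref{lemma:stairs}(1), the corner sum of $a_{p',i',d'}$ at this box is $L_{p'}(d')$.

Now take any $(p,i,d)\in\Lambda$ and write $a=a_{p,i,d}$. By (\ref{eqn:cone}) and (\ref{eqn:grid}), there are $q\in\{0,p,n\}$ and $\alpha,\beta\in\mathbb Z$ so that
\[r_a(i',i'-d')=L_q(d'+\alpha+\beta)-\alpha_+-\beta_+\]
and $(i'+\alpha,i'-d'-\beta)\in(i,i-d)+n\mathbb Z^2$. The increments of $L_q$ lie in $\{0,1\}$, so
\[r_a(i',i'-d')\leq L_q(d')\leq L_{p'}(d').\]
Suppose equality holds throughout. Lemma~\ref{lemma:stairs}(1) forces $q=p'$, and hence $p=p'$. Lemma~\ref{lemma:stairs}(3) then forces $\alpha=\beta=0$. So $i'\equiv i$ and $d'\equiv d$ modulo $n$. Since $i,i'\in[n]$ and $d,d'\in I_p$, we conclude that $(p,i,d)=(p',i',d')$.
\end{proof}

\begin{example}
Let $n=4$ and $D=[4]$. The staircases and their corners are listed below.
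\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$p$&$L_p(d)$&$I_p$&corners in $I_p$\\ \hline
$1$&$\lfloor d/4\rfloor+6$&$\{-16,\ldots,-13\}$&$-16$\\ \hline
$2$&$\lfloor d/2\rfloor+8$&$\{0,\ldots,3\}$&$0,\ 2$\\ \hline
$3$&$\lfloor 3d/4\rfloor+6$&$\{16,\ldots,19\}$&$16$\\ \hline
\end{tabular}
\end{center}
Each corner is used once in each of the four rows. This gives $16$ biGrassmannians with an irredundant overlay. \qed
\end{example}

\subsection{Proof of Theorem~\ref{theorem:affine}}

Propositions~\ref{prop:overlay} and~\ref{prop:irredundant} give the lower bound. We now prove the upper bound.

Any $v\in\Aff_n^D$ increases on $(x_0,x_1]$ whenever $x_0<x_1$ are consecutive elements of $D+n\mathbb Z$. So by Lemma~\ref{lemma:interpolate}, it is enough to check (\ref{eqn:bruhat}) in the rows $i\in D$.

Let $\nu$ be the type of $w$ at $(i,j)$, and set $\sigma_w^p(i,j)=\nu_1+\cdots+\nu_p$. From (\ref{eqn:type}),
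\[\sigma_w^p(i,j)=\min_{k\in\mathbb Z}\,\bigl(r_w(i,j+kn)+pk\bigr)\qquad\text{and}\qquad r_w(i,j)=\max_{0\leq p\leq n}\sigma_w^p(i,j).\]
The functions $\sigma^0_w$ and $\sigma^n_w$ do not depend on $w$. Therefore, for $v,w\in\Aff_n^D$,
\begin{equation}
\label{eqn:sigma}
v\leq w\iff\sigma_v^p(i,j)\leq\sigma_w^p(i,j)\text{ for all }i\in D,\ 0<p<n,\ j\in\mathbb Z.
\end{equation}

Fix $i$ and $p$. As a function of $j$, $\sigma^p_w(i,j)$ drops by $0$ or $1$ at each step, and by $p$ over each period. So the inequalities in (\ref{eqn:sigma}) for this $i$ and $p$ are equivalent to the comparison of the $p$ numbers
\[\max\{j:\sigma_w^p(i,j)\geq c\}\qquad(c\in[p]).\]
Likewise, $\sigma_w^p(i,j)+j$ weakly increases, and it gains $n-p$ over each period. So we may instead compare the $n-p$ numbers
\[-\min\{j:\sigma_w^p(i,j)+j\geq c\}\qquad(c\in[n-p]).\]
Use the shorter list for each $i$ and $p$. This gives $|D|\lfloor n^2/4\rfloor$ maps which satisfy (\ref{eqn:dimdef}). \qed

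\section{Affine Weyl groups}
\label{section:weyl}

Let $W=W_0\ltimes Q^\vee$ be an irreducible affine Weyl group. Here $W_0$ is a finite Weyl group of rank $r$, with longest element $w_0$ and coroot lattice $Q^\vee$. Write $t_\mu$ for translation by $\mu\in Q^\vee$. The {\bf fundamental alcove} $\mathbf a$ is defined by $0<\alpha<1$ for all positive roots $\alpha$.

For $x\in W$, let $k_\alpha(x)$ be the integer so that $k_\alpha(x)<\alpha<k_\alpha(x)+1$ on $x\mathbf a$. The distance between the alcoves $x\mathbf a$ and $y\mathbf a$ is
\begin{equation}
\label{eqn:distance}
\ell(x^{-1}y)=\sum_{\alpha>0}|k_\alpha(x)-k_\alpha(y)|.
\end{equation}

Let $\lambda(x)$ be the dominant element of $Q^\vee$ with $x\in W_0t_{\lambda(x)}W_0$. Write $\lambda\preceq\mu$ if $\mu-\lambda$ is a nonnegative combination of simple coroots. Bruhat order on these double cosets is dominance order \cite{Lusztig,Stembridge}. Explicitly,
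\begin{enumerate}[label=(D\arabic*),ref=(D\arabic*)]
\item\label{item:D1} if $x\leq y$, then $\lambda(x)\preceq\lambda(y)$, and
\item\label{item:D2} the converse holds when $x$ has minimal length in $W_0xW_0$.
\end{enumerate}

Fix a regular dominant $\gamma\in Q^\vee$. For $u,u'\in W_0$, set
\[a_u=t_\gamma u^{-1}\qquad\text{and}\qquad b_{u'}=(u')^{-1}t_\gamma w_0.\]

\begin{lemma}
\label{lemma:push}
For every $x\in W$ there are $u,u'\in W_0$ so that
\[\ell(a_uxb_{u'})=\ell(a_u)+\ell(x)+\ell(b_{u'})\]
and $a_uxb_{u'}$ has minimal length in its double coset.
\end{lemma}
\begin{proof}
Choose $u$ so that $u^{-1}x\mathbf a$ lies in the dominant chamber. For all $\alpha>0$,
\[k_\alpha(t_{-\gamma})\leq-1\leq k_\alpha(u^{-1})\leq0\leq k_\alpha(u^{-1}x).\]
By (\ref{eqn:distance}), $\ell(a_ux)=\ell(a_u)+\ell(x)$.

Write $a_ux=t_\mu u'$ with $u'\in W_0$. The alcove $a_ux\mathbf a$ lies in the dominant chamber, so $\mu$ is dominant. We have $a_uxb_{u'}=t_{\mu+\gamma}w_0$. For all $\alpha>0$,
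\[0\leq k_\alpha(a_ux)\leq\alpha(\mu)\leq\alpha(\mu+\gamma)-1=k_\alpha(a_uxb_{u'}).\]
Again by (\ref{eqn:distance}), $\ell(a_uxb_{u'})=\ell(a_ux)+\ell(b_{u'})$.

Finally, any element of the same double coset is $t_\kappa u''$, with $\kappa\in W_0(\mu+\gamma)$ and $u''\in W_0$. Its length is at least
\[\sum_{\alpha>0}(|\alpha(\kappa)|-1)=\sum_{\alpha>0}(\alpha(\mu+\gamma)-1)=\ell(a_uxb_{u'}).\qedhere\]
\end{proof}

\begin{proposition}
\label{prop:weyl}
We have $x\leq y$ if and only if
\[\lambda(a_u*x*b_{u'})\preceq\lambda(a_u*y*b_{u'})\quad\text{for all }u,u'\in W_0.\]
In particular, $\dim(W)\leq r|W_0|^2$.
\end{proposition}
\begin{proof}
\noindent $(\Rightarrow)$ This follows from Lemma~\ref{lemma:cancel} and \ref{item:D1}.

\noindent $(\Leftarrow)$ Choose $u$ and $u'$ for $x$ as in Lemma~\ref{lemma:push}. Then $a_u*x*b_{u'}=a_uxb_{u'}$. By \ref{item:D2}, $a_uxb_{u'}\leq a_u*y*b_{u'}$. Lemma~\ref{lemma:cancel} now gives $x\leq y$.

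For the last statement, take the $r$ coordinates of each $\lambda(a_u*x*b_{u'})$ in the basis of simple coroots.
\end{proof}

\section{Boolean intervals}
\label{section:indefinite}

\subsection{Groups with an infinite proper parabolic subgroup}

Let $V$ be the geometric representation of $W$, with simple roots $\alpha_r$ for $r\in S$ and bilinear form $B$. Write ${\tt Inv}(u)$ for the set of positive roots $\beta$ so that $u\beta$ is negative. Recall that $ur>u$ if and only if $\alpha_r\notin{\tt Inv}(u)$. In that case,
\begin{equation}
\label{eqn:inv}
{\tt Inv}(ur)=\{\alpha_r\}\cup r\,{\tt Inv}(u).
\end{equation}

\begin{lemma}
\label{lemma:game}
Let $J\subseteq S$, and suppose $t\in J$ and $s\in S-J$ do not commute. If $t$ occurs $m$ times in a reduced word $t_1\cdots t_N$ in the letters of $J$, then $W$ has a Boolean interval of rank $m$.
\end{lemma}
\begin{proof}
Say $f\in V^*$ {\bf controls} an interval $I$ if $f\geq0$ on ${\tt Inv}(u)$ for all $u\in I$. If also $f(\alpha_r)<0$, then $ur>u$ for all $u\in I$. So Lemma~\ref{lemma:double} allows two moves on such a pair $(I,f)$.
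\begin{enumerate}[label=(M\arabic*),ref=(M\arabic*)]
\item\label{item:M1} If $f(\alpha_r)<0$, replace $(I,f)$ with $(Ir,f\circ r)$.
\item\label{item:M2} If $f(\alpha_s)<0$, replace $(I,f)$ with $(I\cup Is,f')$. Here $f'(\alpha_s)=0$, and $f'$ agrees with $f$ on the other simple roots.
\end{enumerate}
In both cases, the new functional controls the new interval. For \ref{item:M1}, this is immediate from (\ref{eqn:inv}). For \ref{item:M2}, use (\ref{eqn:inv}) together with the facts that $f'\geq f$ on positive roots and $f'\circ s=f'$.

Start with $I=\{{\rm id}\}$ and the functional $f_0$ which is $-1$ on every simple root. For $k=1,\ldots,N$, apply \ref{item:M1} with $r=t_k$. If $t_k=t$, follow it with \ref{item:M2}. We check that these moves are legal.

Move \ref{item:M2} does not change $f$ on the span of $\{\alpha_r:r\in J\}$. So just before step $k$,
\[f(\alpha_{t_k})=f_0(t_1\cdots t_{k-1}\alpha_{t_k}).\]
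This is negative, since the word is reduced. Move \ref{item:M1} replaces $f(\alpha_s)$ with
\[f(\alpha_s)-2B(\alpha_s,\alpha_r)f(\alpha_r).\]
We have $B(\alpha_s,\alpha_r)\leq0$, with strict inequality for $r=t$. So $f(\alpha_s)\leq0$ at all times, and $f(\alpha_s)<0$ just after \ref{item:M1} is applied with $r=t$.

Move \ref{item:M1} preserves the isomorphism type of $I$. Each of the $m$ applications of \ref{item:M2} multiplies it by $\{0<1\}$.
\end{proof}

\begin{proposition}
\label{prop:parabolic}
If $W$ is irreducible and $W_J$ is infinite for some $J\subsetneq S$, then $W$ has Boolean intervals of every rank.
\end{proposition}
\begin{proof}
Choose $J$ minimal. The Coxeter diagram is connected, so some $t\in J$ and $s\in S-J$ do not commute. The group $W_{J-\{t\}}$ is finite. Hence, in a reduced word for an element of $W_J$, the stretches without $t$ have bounded length. Since $W_J$ is infinite, $t$ occurs arbitrarily often in such words. Apply Lemma~\ref{lemma:game}.
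\end{proof}

\subsection{Compact hyperbolic groups}

Now suppose $W$ is irreducible, infinite and not affine, and that $W_J$ is finite for all $J\subsetneq S$. By F.~Lann\'er's theorem, $W$ acts on a real hyperbolic space $\mathbb H$ of dimension at least two as a discrete reflection group, with a compact simplex as its fundamental chamber \cite[Section~6.9]{Davis}. Since the action is cocompact, every orbit of $W$ on the sphere $\partial\mathbb H$ is dense \cite[Chapter~12]{Ratcliffe}.

\begin{proposition}
\label{prop:hyperbolic}
Such a group $W$ has Boolean intervals of every rank.
\end{proposition}
\begin{proof}
Let $C$ be the open fundamental chamber, and fix $o\in C$. Write $\overline{\mathbb H}=\mathbb H\cup\partial\mathbb H$. Call a pair of distinct points of $\overline{\mathbb H}$ {\bf threaded} if the geodesic between them meets $C$. This is an open condition.

Recall that $\ell(x)$ counts the walls which separate $C$ from $xC$. A geodesic through $C$ crosses each wall at most once. Therefore,
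\begin{equation}
\label{eqn:thread}
\text{if $(u^{-1}o,xo)$ is threaded, then $\ell(ux)=\ell(u)+\ell(x)$.}
\end{equation}

Fix $s\in S$, and a point $\xi\in\partial\mathbb H$ on the boundary of the wall of $s$. Let $\eta$ be the other endpoint of the geodesic from $\xi$ through $o$. Since $s\xi=\xi$, there is an open $s$-stable neighborhood $N$ of $\xi$ in $\overline{\mathbb H}$ so that $(y,\eta)$ is threaded for all $y\in N$. Let $N^+$ be the part of $N$ which lies strictly on the same side of the wall of $s$ as $C$. It is open, and it meets $\partial\mathbb H$.

Call an interval $I$ {\bf good} if $(u^{-1}o,\eta)$ is threaded for all $u\in I$. The interval $\{{\rm id}\}$ is good. So it is enough to show that if $I$ is good, then some good interval is isomorphic to $I\times\{0<1\}$.

By cocompactness, there are $x_k\in W$ with $x_ko\to\eta$. Passing to a subsequence, we may assume $x_k^{-1}o\to\zeta\in\partial\mathbb H$. Choose $g\in W$ with $g^{-1}\zeta\in N^+$. Sequences at bounded distance have the same limit in $\partial\mathbb H$. So $x_kgo\to\eta$, and $(ux_kg)^{-1}o\to g^{-1}\zeta$ for every $u\in I$.

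Take $k$ large and set $x=x_kg$. For every $u\in I$, the pair $(u^{-1}o,xo)$ is threaded and $(ux)^{-1}o\in N^+$. By (\ref{eqn:thread}) and Lemma~\ref{lemma:double}(2), $Ix$ is an interval isomorphic to $I$. Since $(ux)^{-1}o\in N^+$, we have $uxs>ux$. By Lemma~\ref{lemma:double}(1), $Ix\cup Ixs$ is an interval isomorphic to $I\times\{0<1\}$. It is good, because $(ux)^{-1}o$ and $s(ux)^{-1}o$ both lie in $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:classify}}

Bruhat order on $W$ is the product of the Bruhat orders on its irreducible components.

\noindent $(3)\Rightarrow(1)$ Each component has finite dimension, either because it is finite or by Proposition~\ref{prop:weyl}.

\noindent $(1)\Rightarrow(2)$ This follows from Lemma~\ref{lemma:standard}.

\noindent $(2)\Rightarrow(3)$ Suppose some component is neither finite nor affine. Then Proposition~\ref{prop:parabolic} or Proposition~\ref{prop:hyperbolic} applies to it. So this component, and hence $W$, has Boolean intervals of every rank. \qed

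\subsection{Proof of Theorem~\ref{theorem:cube}}

Covers in Bruhat order on $\mathcal S_n$ swap two entries. So a Boolean interval of rank $m$ gives an injection $\varphi:\{0,1\}^m\to\mathcal S_n$ under which adjacent vertices of the cube differ by a transposition. We use only this property. Say an edge of the cube {\bf moves} $i$ if the permutations at its ends differ in position $i$.

\begin{claim}
\label{claim:subcube}
Let $K$ be the set of coordinates in which the vertices $x$ and $y$ differ. Then $\varphi(x)(i)=\varphi(y)(i)$ if and only if no edge at $x$ with direction in $K$ moves $i$.
\end{claim}
\begin{proof}
We use induction on $|K|$. The case $|K|\leq1$ is trivial. Multiplying on the left, we may assume $\varphi(x)={\rm id}$. Label the vertices of the face spanned by $x$ and $y$ by subsets of $K$, with $x=\emptyset$ and $y=K$.

Suppose $|K|=2$. Then $\varphi(K)\neq{\rm id}$ is a product of two transpositions. So it is a $3$-cycle or a product of two disjoint transpositions. The two edges at $x$ give distinct transpositions, each of which is a factor in such a product. In either case, their supports have union equal to the support of $\varphi(K)$. This proves the claim for squares. Now let $|K|\geq3$.

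\noindent $(\Leftarrow)$ By induction, $\varphi(K')$ fixes $i$ for every $K'\subsetneq K$. Apply the case of squares to any square in the face which contains $K$.

\noindent $(\Rightarrow)$ Suppose $\varphi(K)$ fixes $i$, but $\varphi(\{l\})$ does not for some $l\in K$.

\noindent Case 1: $\varphi(\{l'\})$ fixes $i$ for some $l'\in K$.

Apply induction to the vertices $\{l'\}$ and $K$. We find that $\varphi(\{l,l'\})$ fixes $i$. This contradicts the case of squares.

\noindent Case 2: For every $l\in K$, $\varphi(\{l\})$ is a transposition $(i\ c_l)$.

The $c_l$'s are distinct, since $\varphi$ is injective. By induction, $\varphi(K-\{l\})$ fixes $c_l$ and does not fix $i$. To reach $\varphi(K)$ from it, we must swap position $i$ with the position which holds the value $i$. Neither position is $c_l$. So $\varphi(K)$ fixes every $c_l$, as well as $i$. By $(\Leftarrow)$, it fixes all other positions. Then $\varphi(K)={\rm id}=\varphi(\emptyset)$, a contradiction.
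\end{proof}

Let $e_i(x)$ be the number of edges at $x$ which move $i$. By Claim~\ref{claim:subcube}, exactly $2^{m-e_i(x)}$ vertices $y$ satisfy $\varphi(y)(i)=\varphi(x)(i)$. Therefore
\[2^{-m}\sum_x2^{e_i(x)}=|\{\varphi(x)(i):x\in\{0,1\}^m\}|\leq n.\]
By convexity, the average of $e_i$ over the cube is at most $\log_2n$. Each edge moves two positions, so $\sum_ie_i(x)=2m$ for all $x$. Hence $2m\leq n\log_2n$.

When $n$ is a power of two, the interval of \cite{ELPSW} attains this bound. In general, write $n=\sum_k2^{m_k}$ with the $m_k$'s distinct. Take the product of these intervals in the parabolic subgroup $\prod_k\mathcal S_{2^{m_k}}$. It is Boolean, of rank
\[\tfrac12\sum_km_k2^{m_k}=\tfrac12n\log_2n-\tfrac12\sum_k2^{m_k}\log_2(n/2^{m_k})=\tfrac12n\log_2n-O(n).\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

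\bibitem{Davis} M.~W.~Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem{DM} B.~Dushnik and E.~W.~Miller, \emph{Partially ordered sets}, Amer. J. Math. 63 (1941), 600--610.

\bibitem{ELPSW} J.~Ellenberg, N.~Libedinsky, D.~Plaza, J.~Simental and G.~Williamson, \emph{Bruhat intervals that are large hypercubes}, preprint, 2026.

\bibitem{Eriksson} K.~Eriksson, \emph{The numbers game and Coxeter groups}, Discrete Math. 139 (1995), 155--166.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Treillis et bases des groupes de Coxeter}, Electron. J. Combin. 3(2) (1996), R27.

\bibitem{Lusztig} G.~Lusztig, \emph{Singularities, character formulas, and a $q$-analog of weight multiplicities}, Ast\'erisque 101--102 (1983), 208--229.

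\bibitem{Mozes} S.~Mozes, \emph{Reflection processes on graphs and Weyl groups}, J. Combin. Theory Ser. A 53 (1990), 128--142.

\bibitem{Ratcliffe} J.~G.~Ratcliffe, \emph{Foundations of Hyperbolic Manifolds}, second edition, Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem{Reading} N.~Reading, \emph{Order dimension, strong Bruhat order and lattice properties for posets}, Order 19 (2002), 73--100.

\bibitem{RW} N.~Reading and D.~J.~Waugh, \emph{The order dimension of Bruhat order on infinite Coxeter groups}, Electron. J. Combin. 11(2) (2005), R13.

\bibitem{Schremmer} F.~Schremmer, \emph{Affine Bruhat order and Demazure products}, Forum Math. Sigma 12 (2024).

\bibitem{Stembridge} J.~R.~Stembridge, \emph{Tight quotients and double quotients in the Bruhat order}, Electron. J. Combin. 11(2) (2005), R14.

\bibitem{Trotter} W.~T.~Trotter, \emph{Combinatorics and Partially Ordered Sets: Dimension Theory}, Johns Hopkins University Press, 1992.

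\bibitem{Weigandt} A.~Weigandt, \emph{Prism tableaux for alternating sign matrix varieties}, preprint, 2017.

\end{thebibliography}
\end{document}
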